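\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hH}{\widehat H}
\newcommand{\St}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

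\begin{document}

\title[Tannaka groups of arbitrary representations]{On the Tannaka groups attached to arbitrary representations of the general linear supergroups $GL(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected algebraic supergroup $G$ over $\C$, the quotient of the whole category $\Rep(G)$ by the negligible morphisms is the representation category of a pro-reductive supergroup $G^{red}$. We prove that every finite quotient of $G^{red}$ is generated by involutions. For $GL(m|n)$ with $m,n\geq2$, and for the orthosymplectic supergroups of defect at least two, there is no other restriction: a reductive supergroup is a quotient of $G^{red}$ if and only if its group of components is generated by involutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semisimple quotients}
Let $G$ be an affine algebraic supergroup over $\C$. A finite dimensional $G$-module is \emph{negligible} if all its indecomposable summands have superdimension zero. Dividing $\Rep(G)$ by the ideal of negligible morphisms kills exactly these modules and leaves a semisimple tensor category \cite{AK}. By Deligne's theorem \cite{D}, this is the category of super representations of a pro-reductive supergroup $G^{red}$; see \cite{H}.

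Every module $X$ therefore has a \emph{Tannaka group} $H_X$, the quotient of $G^{red}$ that belongs to the subcategory generated by $X$ and the odd line. The Clebsch--Gordan rules of $H_X$ describe all tensor products of copies of $X$ and $X^\vee$ up to negligible summands. The groups $H_X$ are precisely the algebraic quotients of $G^{red}$.

For a connected ordinary group, $G^{red}$ is connected \cite[Lemme 19.4.1]{AK}. For supergroups it has been computed in tame cases: by Heidersdorf for $GL(m|1)$ \cite{H}, and by Entova-Aizenbud, Serganova and Sherman for the basic supergroups of defect one \cite{ESS2}. In higher defect the indecomposable modules cannot be classified. For this reason Heidersdorf and Weissauer \cite{HW1,HW2} confine themselves to the subcategory generated by the irreducible $GL(m|n)$-modules.

The difficulty left open in their work is the group of components. In \cite[\S3.4]{H} this is singled out as the most fundamental problem for the whole quotient as well. A tensor power of a module may become trivial up to negligible summands over which one has no control. This does happen: the tensor square of the standard module of $SOSp(3|2)$ is the sum of $\one$ and a projective module.

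\subsection{The Tannaka groups $H_X$}
We determine which groups occur, with no restriction on the modules. The first theorem holds for every connected supergroup.

\begin{thm}\label{A}
Let $G$ be a connected affine algebraic supergroup over $\C$. Every finite quotient of $G^{red}$ is generated by its elements of order two.
\end{thm}

The second theorem says that this is the only obstruction. A supergroup is called \emph{reductive} if its representation category is semisimple.

\begin{thm}\label{B}
Let $G=GL(m|n)$ with $m,n\geq2$, or $G=SOSp(m|2n)$ with $m\geq4$, $n\geq2$. A reductive supergroup $K$ is the Tannaka group $H_X$ of some $G$-module $X$ if and only if $K/K^0$ is generated by its elements of order two.
\end{thm}

Thus all symmetric groups and all nonabelian finite simple groups occur for $GL(2|2)$, as do all connected reductive groups. The groups $\Z/3$, $\Z/4$, $Q_8$ and $SL_2(\mathbb F_5)$ do not occur for any connected supergroup.

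\subsection{Torsion up to negligible summands}
Applied to cyclic groups, Theorem \ref{A} gives the following.

\begin{cor}
Let $G$ be connected and let $I$ be an indecomposable module of superdimension $1$. If $I^{\otimes r}\cong\one\oplus(\text{negligible})$ for some $r\geq1$, then $I^{\otimes2}\cong\one\oplus(\text{negligible})$.
\end{cor}

For the subcategory generated by the irreducible $GL(n|n)$-modules, the torsion of the Picard group is shown to be $2$-power torsion in \cite[Corollary 1.7]{HW1}. By the corollary it is killed by $2$, and this is true for arbitrary modules of arbitrary connected supergroups.

Theorem \ref{B} also answers a question from \cite[\S14.1]{HW1}. For $n\geq2$ there are indecomposable $GL(n|n)$-modules of nonzero superdimension that are neither even nor odd in the sense used there. Indeed, take one that corresponds to the standard representation of $SOSp(1|2)$. Its tensor square has summands of superdimension $1$ and $-1$, which is impossible for an even or odd module.

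\subsection{Structure of the article}
Sections \ref{s:qr}--\ref{s:proofA} prove Theorem \ref{A}. We regard a tensor functor to super vector spaces as a point in a space of tensors and degenerate it to a closed orbit. Its automorphism group $H$ is then quasireductive. For a functor of minimal size on which the theorem fails, we obtain a finite Galois cover of the stable category of $H$. We show that such a cover can only be nontrivial because of certain elements of order two, and that these lift to involutions of the given finite group.

Sections \ref{s:local}--\ref{s:proofB} prove Theorem \ref{B}. We modify a trivial bundle on $\PP^2$ at finitely many points, one for each generator of $K$, and carry the resulting complex over to $\Rep(G)$ with three cohomology classes. The components of $K$ come from a ten-dimensional representation of $D(2,1;2)$. Two technical lemmas are postponed to Appendix \ref{s:app}.

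We rely on the Sylow theory of Serganova, Sherman and Vaintrob \cite{SSV}. Several other ideas also have precedents. Describing tensor categories by $GL(p|q)$-superschemes goes back to O'Sullivan \cite{O}. Fullness on projective objects is familiar from the theory of abelian envelopes \cite{EHS,BEO}. Galois covers of stable module categories of finite groups were studied by Mathew \cite{M}. The functors $F_\fu$ below are variants of a functor from \cite{ESS1}.

\subsection{Outlook}
We determine the algebraic quotients of $G^{red}$, but not $G^{red}$ up to isomorphism. Since Theorem \ref{A} allows elements of order two, it does not decide Conjecture 1.4 of \cite{HW1} on irreducible modules. Theorem \ref{B} shows that no argument valid for all modules can exclude such elements.

\section{Quasireductive supergroups}\label{s:qr}

\subsection{Conventions}
We write $H_0$ for the underlying algebraic group of a supergroup $H$, and $H^0$ for the identity component. Modules are finite dimensional unless stated otherwise, and morphisms are even. Tensor functors are $\C$-linear and symmetric, but need not be exact or faithful. We put $V^{a,b}=V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, and $x^2=\frac12[x,x]$ for odd $x$.

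The supergroup $H$ is \emph{quasireductive} if $H_0$ is reductive. Then projective and injective modules coincide, and $H^\bullet(H,M)$ is computed by the complex $(S^\bullet(\fh_{\bar1}^*)\otimes M)^{H_0}$ \cite{BKN}. We write $\St(H)$ for the stable category and $\hH^0(H,M)$ for the stable morphisms $\one\to M$. If $H$ is not reductive, then $\hH^0(H,\one)=\C$ and projective modules have superdimension zero.

\subsection{Sylow subgroups}
A quasireductive subgroup $O\subset H$ is \emph{splitting} if there is an $H$-invariant functional $\int:\cO(H/O)\to\C$ with $\int1=1$. This notion is transitive. A minimal splitting subgroup is called a \emph{Sylow subgroup}. We use the following known results.

\begin{thm}\label{sylow}
\begin{enumerate}
\item A Sylow subgroup $O$ of a quasireductive supergroup is connected. For a central torus $Z\subset O$ one has $\mathrm{Lie}(O/Z)=\fd\oplus\fs\oplus\fa$, where $\fs$ is the even part, $\fd$ and $\fa$ are odd abelian $\fs$-submodules, and $[\fs,\fd]=0$.
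\item If $\fh$ is basic classical, the subgroup generated by the root spaces $\fh_{\pm\beta_i}$ is splitting, where $\{\beta_i\}$ is a maximal set of orthogonal, linearly independent isotropic roots.
\item The block diagonal subgroup $Q(2)^r$ of $Q(2r)$ and the subgroup $Q(2)^r\times Q(1)$ of $Q(2r+1)$ are splitting.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorems 1.2, 1.4, 1.5]{SSV}: up to a central extension, $O$ is the product of an odd abelian group and a Takiff group with Lie superalgebra $(\fs\otimes\C[\xi])\rtimes\fd$. Parts (2) and (3) are due to \cite{SS,SV}; see the list in \cite[Example 2.1]{ESS2}. Part (3) passes to groups with Lie superalgebra $\mathfrak{psq}(n)$, because intersecting with $SQ(n)$ and dividing by the center do not change the homogeneous space.

\subsection{Highest weight vectors}
Fix a maximal torus and a Borel subgroup $T\subset B\subset H_0^0$.

\begin{lem}\label{hw}
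Let $H$ be quasireductive but not reductive. Then $\fh_{\bar1}$ has an irreducible $H_0^0$-submodule $\fv$ whose highest weight vector $x$ has weight $0$ or satisfies $x^2=0$.
\end{lem}

\begin{proof}
Suppose not, and let $\fv$ be any irreducible submodule, with highest weight $\alpha$. Then $x^2$ is a $B$-eigenvector in $\fh_{\bar0}$ of weight $2\alpha\neq0$. So $2\alpha$ is the highest root of a simple factor. This factor must be $\mathfrak{sp}(2r)$, with standard module $\fv$. The module $\fv$ has multiplicity one, since a quadratic form in two variables has a nontrivial zero. Different submodules commute for weight reasons, and $[\fv,\fv]=\mathfrak{sp}(2r)$. Hence $\fh$ is a product of a reductive Lie algebra and algebras $\mathfrak{osp}(1|2r)$, so $H$ is reductive.
\end{proof}

\section{Cohomological tensor functors}\label{s:DS}

In this section $H$ is quasireductive.

\subsection{The Duflo--Serganova functors}
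An odd element $x$ is \emph{homological} if $x^2$ is semisimple. The vector $x$ of Lemma \ref{hw} is homological, since for weight $0$ its square is central in $\fh_{\bar0}$. For homological $x\neq0$ let $DS_x(M)$ be the cohomology of $x$ on $M^{x^2}$ \cite{GHSS}. This is a tensor functor, also on infinite dimensional modules, and it kills injective modules. The stabilizer of the line $\C x$ in $H_0$ acts on it by tensor automorphisms. If $x$ acts nontrivially on $M$, then $\dim DS_x(M)<\dim M$.

\begin{prop}\label{proj}
If $DS_x(M)=0$ for all homological $x\neq0$, then $M$ is projective.
\end{prop}

For simple supergroups such criteria are known \cite{SS,SV}, and a general criterion is announced in \cite{SSV}. We give a proof in Appendix \ref{s:app}. The next lemma is a weak form of the localization theorem for homological vector fields.

\begin{lem}\label{loc}
Let $H$ act on an affine superscheme $Y$ of finite type, and let $x$ be homological. An idempotent of $DS_x\cO(Y)$ that vanishes at all zeros of the vector field $x$ is zero.
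\end{lem}

\begin{proof}
Represent it by an even function $f$ with $xf=0$. On the open set $f\neq0$ the field $x$ has no zeros. So there are odd functions $\xi_i$ and even functions $g_i$ on this set with $\sum g_i\,x(\xi_i)=1$ modulo nilpotents. For $\xi=\sum g_i\xi_i$, the function $u=x(\xi)$ is $1$ modulo nilpotents. After projecting to the invariants of $x^2$ we may assume $x^2\xi=0$. Then $xu=0$ and $1=x(u^{-1}\xi)$. Clearing denominators shows that a power of $f$ is exact.
\end{proof}

\subsection{Small subspaces}
We call $\fu\subset\fh_{\bar1}$ \emph{small} if $\dim\fu\in\{1,2\}$ and $[\fu,\fu]$ consists of semisimple elements that commute with $\fu$. Let $N(\fu)$ be its normalizer in $H_0$. We define a tensor functor $F_\fu$ to super vector spaces on which $N(\fu)$ acts. For $\fu=\C x$ we put $F_\fu=DS_x$.

Let $\dim\fu=2$. By Kronecker's classification, the indecomposable modules over the exterior algebra $\Lambda\fu$ are of two kinds. There are the syzygies $L_n=\Pi^n\Omega^n\one$, $n\in\Z$, and their parity shifts. All others have superdimension zero and are killed by $DS_x$ for general $x\in\fu$. So the semisimplification is generated by the odd line and the invertible object $L_1$ of dimension $1$, which is $GL(\fu)$-equivariant. Let $F_\fu(M)$ be the sum over $n$ of the multiplicity superspaces of $L_n$ in the semisimplified $\Lambda\fu$-module $M^{[\fu,\fu]}$.

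This is a tensor functor. Indeed, for a weight $\chi\neq0$ of $[\fu,\fu]$, the summand $M_\chi\otimes M'_{-\chi}$ of $M\otimes M'$ is killed by a general $DS_x$ and hence is negligible.

In both cases $\dim F_\fu(M)\leq\dim DS_x(M)$ for $0\neq x\in\fu$. In particular $F_\fu$ kills projective modules. If $M$ is purely even, then $F_\fu(M)=M$.

\begin{lem}\label{small}
Suppose that $H$ is not reductive, and let $w\in H_0$ satisfy $w^2\in H_0^0$. There are a small subspace $\fu$ and an element $w'\in wH_0^0\cap N(\fu)$ with $w'^2\in N(\fu)^0$.
\end{lem}

\begin{proof}
We may assume that $w$ normalizes $B$ and $T$, so that $w^2\in T$. Let $\fv$ and $x$ be as in Lemma \ref{hw}, let $\alpha$ be the weight of $x$, and put $y=wx$. The span of $x$ and $y$ is stable under $T$ and $w$. If $\alpha=0$, it is small.

Let $\alpha\neq0$. Then $x^2=y^2=0$, so $[x,y]$ commutes with $x$ and $y$. As $[x,y]$ is zero or a $B$-eigenvector, the span is again small unless $\alpha+w\alpha$ is the highest root of a simple factor.

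In that case $\alpha$ and $w\alpha$ are dominant and both nonzero on $[\fh_{\bar0},\fh_{\bar0}]$. So the factor has type $A$ or $C$, and $\fv$, $w\fv$ are its standard module and the dual, with opposite central characters. Let $n$ represent the longest element of the Weyl group and put $w'=nw$. Then $w'^2\in T$, and $y'=w'x$ has weight $-\alpha$ and square zero. Hence $[x,y']\in\mathrm{Lie}(T)$. The span of $x$ and $y'$ is small and stable under $T$ and $w'$.
\end{proof}

\section{Torsors in the stable category}\label{s:torsors}

In this section $H$ is connected, quasireductive and not reductive, and $\Delta$ is a finite group.

\subsection{The splitting theorem}
A \emph{$\Delta$-torsor} is a tensor functor from the ordinary representations of $\Delta$ to $\St(H)$. We denote it by the image $A$ of the function algebra $\C^\Delta$. This is a separable commutative algebra with an action of $\Delta$, and $A^\Delta=\one$.

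The algebras $DS_x(A)$ and $F_\fu(A)$ are isomorphic to $\C^\Delta$, because $\Rep(\Delta)$ has only one super fibre functor up to isomorphism. We often use that a connected group can only act trivially on this algebra.

The torsor \emph{splits} if $A\cong\one^\Delta$. Then $\hH^0(H,A)=\C^\Delta$ maps isomorphically to every $DS_x(A)$, to every $F_\fu(A)$, and to $\hH^0(H',A)$ for every quasireductive, nonreductive $H'\subset H$.

\begin{thm}\label{split}
Suppose that $A$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] For every small subspace $\fu$, every $w\in N(\fu)$ with $w^2\in N(\fu)^0$ acts trivially on $F_\fu(A)$.
\end{itemize}
Then $A$ splits.
\end{thm}

\subsection{Reductions}

\begin{lem}\label{red}
\begin{enumerate}
\item $A$ splits if $\hH^0(H,A)\to DS_x(A)$ is surjective for one homological $x\neq0$.
\item If $Z\subset H$ is a central torus, then $A$ comes from a torsor for $H/Z$.
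\item Let $H=H_0M$ for a connected normal subgroup $M$ that contains a nonzero homological element. If $A$ splits over $M$, it splits over $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The finite dimensional commutative algebra $\hH^0(H,A)$ has $\Delta$-invariants $\C$. So $\Delta$ permutes its primitive idempotents transitively. By assumption there are at least $|\Delta|$ of them, so they form a free orbit $\{\delta e\}$. Then $A=\bigoplus_\delta(\delta e)A$ and $eA\cong A^\Delta=\one$.

(2) The torus acts trivially on each $DS_x(A)$. By Proposition \ref{proj} its nonzero weight spaces in $A$ are projective. Moreover $\St(H/Z)$ is a full tensor subcategory of $\St(H)$.

(3) The connected reductive group $H_0$ acts trivially on the algebra $\hH^0(M,A)=\C^\Delta$. So its elements have $H$-invariant representatives, and (1) applies.
\end{proof}

Let $O\subset H$ be a Sylow subgroup. Every homological $x\neq0$ is conjugate under $H_0$ to an element of $\fo$. Otherwise $x$ has no zero on $H/O$, and $1$ is exact by Lemma \ref{loc}, contrary to $\int1=1$.

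By Theorem \ref{sylow}(1), Lemma \ref{red}(2) and Lemma \ref{graded}, the torsor $A$ splits over $O$. Let $e\in A^O$ represent a primitive idempotent of $\hH^0(O,A)$.

\begin{lem}\label{transfer}
Let $x\in\fo$ be nonzero and homological. Suppose that $ge$ and $e$ have the same class in $DS_x(A)$ for all $g\in H_0$ with $g^{-1}x\in\fo$. Then $A$ splits over $H$.
\end{lem}

\begin{proof}
The function $\phi:g\mapsto ge$ is an $H$-invariant element of $\cO(H/O)\otimes A$. Since $e^2-e$ factors through a projective $O$-module, $\phi^2-\phi$ factors through an injective $H$-module. So $\phi$ defines an idempotent of $DS_x\cO(H/O)\otimes\C^\Delta$.

The zeros of $x$ on $H/O$ are the points $gO$ with $g^{-1}x\in\fo$. At all of them this idempotent has the value $[e]$. By Lemma \ref{loc} it equals $1\otimes[e]$. Hence $\int\phi\in A^H$ has class $[e]$ in $DS_x(A)$. Its translates under $\Delta$ span $DS_x(A)$, and Lemma \ref{red}(1) applies.
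\end{proof}

\begin{lem}\label{normal}
Let $L\subset H$ be a subgroup with $L_0=H_0$ that contains a nonzero homological element. If $A$ splits over $L$, it splits over $H$.
\end{lem}

\begin{proof}
After conjugation, $\mathfrak l\cap\fo$ contains a homological $x\neq0$. The group $L\cap O$ has underlying group $O_0$, so it is quasireductive. Choose $e'\in A^L$ with the same class as $e$ in $\hH^0(L\cap O,A)$. If $z=g^{-1}x\in\fo$, then $z\in\mathfrak l\cap\fo$, so $e=e'$ in $DS_z(A)$. Therefore $ge=ge'=e'=e$ in $DS_x(A)$. Apply Lemma \ref{transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{split}}
We use induction on the total dimension of $H$. Condition $(*)$ passes to subgroups and to quotients by central tori. By Lemma \ref{red}(2) we may assume that $H$ has no central torus.

Let $\fv$ be as in Lemma \ref{hw}, and let $M$ be the connected subgroup generated by $\fv$. It is normalized by $H_0$, hence quasireductive. If $M\neq H$, then $A$ splits over $M$ by induction, over $H_0M$ by Lemma \ref{red}(3), and over $H$ by Lemma \ref{normal}.

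So let $M=H$. If $[\fv,\fv]=0$, then $H=\mathbb G_a^{0|1}$ and $\St(H)$ is the category of super vector spaces, where the claim is clear. Otherwise $\fh_{\bar0}$ acts faithfully and irreducibly on $\fh_{\bar1}=\fv$. Its center acts by scalars on $\fv$ and trivially on $[\fv,\fv]\neq0$, so it vanishes. Hence $\fh_{\bar0}=[\fv,\fv]$ and $\fh$ is simple. By \cite{K}, $\fh$ is one of
\[
\mathfrak{osp}(m|2n)\ \ (m\geq3),\quad D(2,1;t),\quad G(3),\quad F(4),\quad\mathfrak{psq}(n)\ \ (n\geq3).
\]
Choose $O$ inside the splitting subgroup of Theorem \ref{sylow}(2) or (3). Let $C\subset\PP(\fv)$ be the orbit of the highest weight line. We claim:

\smallskip
\emph{Two distinct points $[z],[x]$ of $C\cap\PP(\fo_{\bar1})$ span a small subspace $\fu$, and some $w\in H_0$ interchanges them.}
\smallskip

In the basic cases $[\fo_{\bar1},\fo_{\bar1}]$ is toral and central in $\fo$, which gives the first assertion. Any two points of $C$ are extreme weight lines for a common maximal torus. The extreme weights form a product of sets of the following kinds: $\{\pm\varepsilon_i\}$, the short roots of $G_2$, and the weights of the spin module of $B_3$. In each such set any two elements are interchanged by an element of the Weyl group.

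For $\mathfrak{psq}(n)$, both $z$ and $x$ are nilpotent matrices of rank one, each lying in a single $2\times2$ block. Their anticommutator is zero or a scalar on their common block. The two lines are interchanged by the $SL_2$ of that block, or by an element that interchanges the two blocks. This proves the claim.

Now fix $[x]\in C\cap\PP(\fo_{\bar1})$, and let $z=g^{-1}x\in\fo$. The stabilizer of $[x]$ is parabolic, hence connected, and acts trivially on $DS_x(A)$. So $ge=e$ in $DS_x(A)$ if $[z]=[x]$. If $[z]\neq[x]$, we may for the same reason replace $g$ by the element $w$ of the claim.

The element $w^2$ lies in the intersection of two parabolic subgroups. This intersection is connected and contained in $N(\fu)$. By $(*)$, $we$ and $e$ have the same image in $F_\fu(A)$. The torsor splits over the subgroup $U\subset O$ generated by $\fu$. So $we=e$ in $\hH^0(U,A)$, and therefore in $DS_x(A)$. Lemma \ref{transfer} completes the proof. \qed

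\section{Tannakian arguments}\label{s:tannaka}

Let $\Gamma$ be a finite quotient of $G^{red}$. Let $\Delta$ be the quotient of $\Gamma$ by the subgroup generated by all involutions.

\subsection{The category $\cD$}
Each ordinary irreducible representation $\rho$ of $\Gamma$ corresponds to an indecomposable $G$-module $X_\rho$ of superdimension $\dim\rho$. Put $V=\bigoplus_\rho X_\rho$. We choose finitely many morphisms:
\begin{itemize}
\item the projectors of $V$ onto the $X_\rho$;
\item isomorphisms $X_1\cong\one$ and $X_\rho^\vee\cong X_{\rho^\vee}$, with their inverses;
\item the inclusions and projections for the non-negligible summands in a decomposition of each $X_\rho\otimes X_\sigma$.
\end{itemize}
Let $\cD\subset\Rep(G)$ be the idempotent complete rigid subcategory generated by $V$ and these morphisms. It need not be full. Each of its objects is, within $\cD$, a sum of objects $X_\rho$ and a negligible module. So its semisimplification is the category of ordinary representations of $\Gamma$. The rings $\End_\cD(X_\rho)$ are local.

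Let $\cD_\Delta\subset\cD$ be the full tensor subcategory generated by the $X_\rho$ with $\rho$ a representation of $\Delta$. Let $\mathcal A$ be its quotient by the morphisms that factor through negligible \emph{objects}. In $\mathcal A$ the ideal of negligible morphisms is the radical. By the splitting theorem of Andr\'e and Kahn \cite[\S\S13, 15]{AK}, the functor $\mathcal A\to\Rep(\Delta)$ therefore has a symmetric monoidal section. Let $A$ be the image of $\C^\Delta$ under this section.

A \emph{fibre functor} is any tensor functor $\omega$ from $\cD$ to super vector spaces. Its \emph{size} is $\dim\omega(V)$. We call $\omega$ \emph{clean} if it kills the negligible objects of $\cD_\Delta$. In that case $\omega(A)\cong\C^\Delta$ as an algebra, and $\Aut(\omega)$ acts on it by algebra automorphisms. Conversely, if $\omega(A)$ is purely even, then $\omega$ is clean.

\subsection{Closed orbits}
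Put $W=\omega(V)$. The functor $\omega$ is determined by the images of the chosen morphisms. They form an even point $t$ of a finite sum $\mathbb T$ of spaces $W^{a,b}$. The points that define fibre functors form a closed $GL(W)_0$-stable subset, and $\Aut(\omega)$ is the stabilizer of $t$ in the supergroup $GL(W)$. We call $\omega$ \emph{closed} if the $GL(W)_0$-orbit of $t$ is closed.

\begin{lem}\label{degenerate}
Let $Q\subset\Aut(\omega)_0$ be a reductive subgroup. There is a closed fibre functor $\omega'$ with an action of $Q$ such that $\omega'(X)\cong\omega(X)$ as $Q$-supermodules for all $X\in\cD$. In particular $\omega'$ has the same size as $\omega$, and it is clean if and only if $\omega$ is.
\end{lem}

\begin{proof}
By \cite[Corollary 4.5]{Ke} there is a cocharacter of $GL(W)_0$ that centralizes $Q$ and drives $t$ to a point $t'$ with closed orbit. Let $\omega'$ be the functor given by $t'$. The idempotent that defines $\omega(X)$ moves in a connected family of $Q$-linear idempotents, so its image keeps its isomorphism type.
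\end{proof}

\begin{lem}\label{full}
Let $\omega$ be closed. Then $H=\Aut(\omega)$ is quasireductive, and every $H$-morphism $f:\omega(X)\to\omega(X')$ that factors through a projective module comes from $\cD$. If $H$ is reductive, then $\omega$ factors through $\Rep(\Gamma)$.
\end{lem}

\begin{proof}
The group $H_0$ is reductive by Matsushima's criterion. So $GL(W)/H$ is a smooth affine superscheme \cite{MT}. Its map to $\mathbb T$ is a closed immersion on underlying varieties and is injective on tangent superspaces. Hence it is a closed immersion. For every projective $GL(W)$-module $P$ we get a surjection
\[
(P\otimes\cO(\mathbb T))^{GL(W)}\longrightarrow(P\otimes\cO(GL(W)/H))^{GL(W)}=P^H,
\]
given by evaluation at $t$. Suppose that $P$ is a summand of a sum of spaces $W^{a,b}$. By the first fundamental theorem for $GL(W)$ \cite{BR}, the left side is spanned by contractions of tensor powers of $t$. So all even $H$-invariants of $P$ come from $\cD$.

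Write $W=\C^{p|q}$. The Schur module $P_0=S_{(q^p)}(W)$ is nonzero and typical, hence projective, and it is the image of an object of $\cD$. The morphism $f$ lifts along the surjection $P_0\otimes P_0^\vee\otimes\omega(X')\to\omega(X')$. The lift is an $H$-invariant in a sum of projective modules $P_0\otimes P_0^\vee\otimes W^{a,b}$. So it comes from $\cD$, and so does $f$.

If $H$ is reductive, then $\omega$ is a full tensor functor to the semisimple category $\Rep(H)$. Such a functor kills all negligible morphisms.
\end{proof}

\subsection{Lifting involutions}

\begin{prop}\label{lift}
Let $\omega$ be clean, and let $w\in\Aut(\omega)_0$ have its square in the identity component. Then $w$ acts trivially on $\omega(A)$.
\end{prop}

\begin{proof}
Take a counterexample of minimal size. The identity component acts trivially on $\omega(A)$, so we may take $w$ in a Levi subgroup $Q$ of $\Aut(\omega)_0$. Then $w^2\in Q^0$. By Lemma \ref{degenerate} we may assume that $\omega$ is closed. Put $H=\Aut(\omega)$.

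If $H$ is reductive, then $\omega$ is a fibre functor of $\Rep(\Gamma)$ by Lemma \ref{full}, and $H\cong\Gamma$. So $w^2=1$ in $\Gamma$. Then $w$ is trivial in $\Delta$ and acts trivially on $\omega(A)$.

If $H$ is not reductive, choose $\fu$ and $w'$ as in Lemma \ref{small}. The fibre functor $F_\fu\circ\omega$ is clean. It has smaller size, because $H$ acts faithfully on $W$. The group $N(\fu)$ acts on it, and $F_\fu(\omega(A))=\omega(A)$. So $w'$ gives a smaller counterexample.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:proofA}

We first show that \emph{every fibre functor of $\cD$ is clean}. Otherwise let $\omega$ be one of minimal size that is not clean. By Lemma \ref{degenerate} we may assume that it is closed. By Lemma \ref{full}, $H=\Aut(\omega)$ is quasireductive and not reductive.

For every homological $x\neq0$ the functor $DS_x\circ\omega$ has smaller size, so it is clean. By Proposition \ref{proj}, $\omega$ sends the negligible objects of $\cD_\Delta$ to projective $H$-modules. Therefore $\omega(A)$ is a $\Delta$-torsor in $\St(H^0)$, and every functor $F_\fu\circ\omega$ is clean. Proposition \ref{lift}, applied to these functors, is condition $(*)$. By Theorem \ref{split}, the restriction of $\omega(A)$ to $H^0$ is the sum of an even trivial module and a projective module.

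Let $\rho$ be an irreducible representation of $\Delta$, and let $Y$ be an indecomposable $H$-summand of $\omega(X_\rho)$. By Clifford theory the indecomposable summands of $Y|_{H^0}$ are conjugate under $H$. So $Y$ is either purely even or projective. If $Y$ is projective, the projector onto $Y$ comes from the local ring $\End_\cD(X_\rho)$ by Lemma \ref{full}. Then $Y=\omega(X_\rho)$, which is impossible because $X_\rho$ has nonzero superdimension. Hence $\omega(A)$ is purely even and $\omega$ is clean, a contradiction.

In particular the forgetful functor is clean. So $A\cong\C^\Delta$ as an algebra, and $G$ acts on it by algebra automorphisms. Since $G$ is connected, the action is trivial. Thus $X_\rho\cong\one$ for all irreducible representations $\rho$ of $\Delta$, and $\Delta=1$. \qed

\medskip
This also proves the necessity in Theorem \ref{B}. The remaining sections prove the sufficiency.

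\section{Local models}\label{s:local}

Let $R=\C[s,t]$ and $\fm=(s,t)$. A \emph{model} of a vector space $\rho$ is a perfect complex $E$ on $\mathbb A^2$ with an isomorphism $E\cong\rho\otimes\cO$ on $\mathbb A^2\setminus0$. A vector or linear map \emph{extends} if it is the restriction of a morphism between the corresponding models in the derived category.

Let $\mathrm{Pin}$ be the normalizer of the diagonal torus in $SL_2$, and let $sgn$ be its nontrivial character.

\begin{prop}\label{models}
Let $Q=\Gm$ or $Q=\mathrm{Pin}$. One can choose a model $E(\rho)$ for each representation $\rho$ of $Q$ such that the following hold.
\begin{enumerate}
\item Every $Q$-linear map between tensor products of representations and their duals extends.
\item If a vector in such a tensor product extends to a neighborhood of $0$, then its components of positive weight (for $\Gm$), respectively of type $sgn$ (for $\mathrm{Pin}$), are zero.
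\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find a model of one faithful representation $\rho_0$ for which all invariants in all $\rho_0^{a,b}$ extend, and then to check (2). Indeed, any $\rho$ is the image of an idempotent on a sum of spaces $\rho_0^{a,b}$. An extension of this idempotent is idempotent modulo an ideal of finite length. So it generates a finite dimensional algebra and can be corrected to an idempotent, whose image we take as $E(\rho)$. This gives (1). By (1), assertion (2) need only be checked for one copy of each character concerned.

\smallskip
\emph{The group $\Gm$.} Take $\fm$ as the model of the standard character. The invariants extend by duality. For $n>0$ the derived tensor power $\fm^{\otimes n}$ maps to $\fm$, so $1$ does not extend to it.

\smallskip
\emph{The group $\mathrm{Pin}$.} Let $\langle\ ,\,\rangle$ be the symplectic form on $\C^2$. Write $S^i=S^i(\C^2)$, and let $\partial_c$ be the derivation of $S^\bullet$ with $\partial_c(c')=\langle c,c'\rangle$. Put
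\[
Y_{\bar1}=\C^2\otimes S^1,\qquad Y_{\bar0}=\C^2\otimes S^2 .
\]
We let three copies of $\mathfrak{sl}_2$ act on $Y$: the first on the factor $\C^2$ of $Y_{\bar1}$, the second on the factor $\C^2$ of $Y_{\bar0}$, and the third on $S^1$ and $S^2$. An element $a\otimes b\otimes c$ of $(\C^2)^{\otimes3}$ acts as the odd operator
\[
z\otimes f\mapsto\langle a,z\rangle\,b\otimes cf\ \text{ on }Y_{\bar1},\qquad
z\otimes g\mapsto\langle b,z\rangle\,a\otimes\partial_cg\ \text{ on }Y_{\bar0}.
\]
Put $aa'=a\partial_{a'}+a'\partial_a\in\mathfrak{sl}_2$. On $S^i$ one has $a'\partial_a=\frac12(aa'+i\langle a,a'\rangle)$. From this one finds that twice the anticommutator of $a\otimes b\otimes c$ and $a'\otimes b'\otimes c'$ is
\[
3\langle b,b'\rangle\langle c,c'\rangle\,aa'-2\langle a,a'\rangle\langle c,c'\rangle\,bb'-\langle a,a'\rangle\langle b,b'\rangle\,cc' .
\]
So $Y$ is a module over $\mathfrak e=\mathfrak{sl}_2^3\oplus(\C^2)^{\otimes3}\cong D(2,1;2)$; compare \cite{VdJ}. It is simple and its character is selfdual. Hence it carries an even invariant form, which is necessarily alternating on $Y_{\bar0}$.

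Grade $\mathfrak e$ and $Y$ by the weights of the first $\mathfrak{sl}_2$, and let $a$ be the vector of weight $1$. For $u=(s,t)$ the element $x(u)=a\otimes u\otimes u$ has degree $1$ and square zero. So $M\mapsto M_R=(M\otimes R,x(u))$ is a tensor functor from graded $\mathfrak e$-modules to complexes. The complex $Y_R$ lies in degrees $-1,0,1$. Up to scalars its differentials are
\[
S^1\longrightarrow\C^2\otimes S^2\longrightarrow S^1,\qquad f\mapsto u\otimes uf,\qquad z\otimes g\mapsto\langle u,z\rangle\,\partial_ug .
\]
At a point $u\neq0$ choose a basis $u,u'$ of $\C^2$. The cohomology at $u$ lies in degree $0$ and has the basis $u\otimes u'^2$, $u'\otimes u^2$.

The cohomology $DS_{x(u)}(\mathfrak e)$ is one-dimensional \cite{GHSS}. Let $h=(0,h_0,-h_0)$, where $h_0=\mathrm{diag}(1,-1)$ in the basis $u,u'$. This element commutes with $x(u)$ and acts on the two basis vectors by $3$ and $-3$. So it spans $DS_{x(u)}(\mathfrak e)$.

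On $\mathbb A^2\setminus0$ all line bundles are trivial and all units are constant. Hence we can trivialize the cohomology of $Y_R$ there in such a way that the symplectic form is the standard one and a generator of the cohomology of $\mathfrak e_R$ acts by $h_0$. Thus $Y_R$ is a model of $\C^2$. The symplectic form and its inverse extend. So does $h_0\otimes h_0$, because it is a nonzero multiple of the image of the Casimir tensor of $\mathfrak e$.

The invariants of the diagonal torus are spanned by products of copies of the form and of $h_0$. The invariants of $\mathrm{Pin}$ are spanned by those products in which $h_0$ occurs an even number of times. So they all extend.

It remains to show that $h_0\in\End(\C^2)$, which spans a copy of $sgn$, does not extend. Suppose that it extends to a chain map $\varphi$ near $0$. Comparing terms of lowest order shows that $\varphi(0)$ commutes with all $x(u)$. The composite $x(v)x(u):S^1\to S^1$ is a fixed multiple of
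\[
f\mapsto\langle v,u\rangle\bigl(\langle v,u\rangle f+\langle v,f\rangle u\bigr).
\]
These maps span $\End(S^1)$, since $Z\mapsto\mathrm{tr}(Z)+Z$ is bijective. So $\varphi(0)$ is the same scalar $c$ in degrees $-1$ and $1$. The vectors $u\otimes uf$ span $\C^2\otimes S^2=S^3\oplus S^1$, so $\varphi(0)=c$ in degree $0$ as well. The supertraces of $\varphi$ and $\varphi^2$ can be computed on the generic cohomology. This gives $2c=0$ and $2c^2=2$, a contradiction.
\end{proof}

The group $\mathrm{Pin}$ suffices to produce all components of order two.

\begin{lem}\label{pin}
Let $L$ be a reductive group and $\bar g\in L/L^0$ an element of order two. There is a homomorphism $\mathrm{Pin}\to L$ that maps the nonidentity component into $\bar g$.
\end{lem}

\begin{proof}
Choose $g\in\bar g$ normalizing a Borel subgroup and a maximal torus $T$ in it. Then $g^2\in T^g$. The cocharacter lattice of $T$ is a direct sum of trivial, sign and regular $\Z[\Z/2]$-lattices. So $g^2=\tau\mu(-1)$ with $\tau\in(T^g)^0$ and a cocharacter $\mu$ that is inverted by $g$. Dividing $g$ by a square root of $\tau$ in $(T^g)^0$ gives $g^2=\mu(-1)$. These are the defining relations of $\mathrm{Pin}$.
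\end{proof}

\section{Complexes on the projective plane}\label{s:P2}

Let $K$ be a reductive supergroup such that $K/K^0$ is generated by involutions. By \cite[Theorem 6]{W} we have $K=S\rtimes K'$. Here $S$ is a product of groups $SOSp(1|2r)$, and $K'$ is an ordinary reductive group that permutes the factors.

Let $\lambda$ be the cocharacter of $S$ that has weights $1$ and $-1$, each $r$ times, on the symplectic space of each factor. It defines a grading $\fk=\bigoplus_{|i|\leq2}\fk_i$ with $\fk_{\bar1}=\fk_{-1}\oplus\fk_1$. Its centralizer $L=(\prod GL_r)\rtimes K'$ is an ordinary reductive group with $L/L^0=K/K^0$.

Choose $\xi\in\fk_1$ with nonzero component in each factor of $S$. A vector that is fixed by $L$ and killed by $\xi$ is a highest weight vector of weight zero for $S$. So it is $K$-invariant.

Let $\Rep(K,\lambda)$ be the category of modules whose parity is given by $\lambda(-1)$. We regard such a module $\rho$ as the complex $\bigoplus_n\rho_n[n]$, where $\rho_n$ is the weight space of $\lambda$. Fix a faithful module $V$ in this category that contains $\fk$.

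\begin{prop}\label{plane}
There are a complex $E\in D^b(\PP^2)$ and a point $o$ with the following properties. The fibre of $E$ at $o$ is $V$. For all $a,b$, the values at $o$ of the morphisms $\cO\to E^{a,b}$ are exactly the $K$-invariants of $V^{a,b}$.
\end{prop}

\begin{proof}
\emph{Construction.} Choose finitely many homomorphisms $Q_i\to L$ of two kinds. First take cocharacters whose images generate $L^0$, together with their inverses. Then take homomorphisms from $\mathrm{Pin}$ as in Lemma \ref{pin}, one for each involution of $L/L^0$.

Choose distinct points $p_i$, $q$, $o$ in $\mathbb A^2\subset\PP^2$. Let $U$ be the complement of the $p_i$ and $q$ in $\PP^2$. Fix a trivialization of $\cO(1)$ on $\mathbb A^2$, and an integer $\ell$ to be specified below. We glue the following complexes:
\begin{itemize}
\item on $U$, the complex $\bigoplus_nV_n\otimes\cO(-\ell n)[n]$;
\item near $p_i$, the complex $\bigoplus_nE_i(V_n)[n]$, where $E_i$ denotes the models of Proposition \ref{models} for $Q_i$, centered at $p_i$;
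\item near $q$, the complex $V\otimes\cO$, attached by the automorphism $1+\xi\otimes\eta$.
\end{itemize}
Here $\eta\in H^1(\mathbb A^2\setminus q,\cO)$ is the class of $1/st$ in coordinates centered at $q$. We use affine neighborhoods that contain only one of the special points, and we add them one at a time. So only gluing along two open sets is needed, both for complexes and for their sections. Call the result $E$.

Put $\rho=V^{a,b}$. The restriction to $U$ of a section of $E^{a,b}$ has components in $\rho_n\otimes H^n(U,\cO(-\ell n))$. We denote the components for $n=0$ and $n=1$ by $v\in\rho_0$ and $\theta$. The value at $o$ is $v$. Products of the class $\eta$ vanish, so the attaching map of $E^{a,b}$ at $q$ is again $1+\xi\otimes\eta$.

\smallskip
\emph{Invariants are values.} Let $v\in\rho^K$. By Proposition \ref{models}(1), the constant section $v$ extends over each $p_i$, inside the summand of weight $0$. It extends over $q$ because $\xi v=0$.

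\smallskip
\emph{Values are invariant.} Let $(v,\theta)$ come from a global section. By Proposition \ref{models}(2), $v$ has no components of positive weight for the chosen cocharacters. So it is $L^0$-invariant. On $\rho_0^{L^0}$ each copy of $\mathrm{Pin}$ acts by the characters $1$ and $sgn$. By Proposition \ref{models}(2) again, $v$ is $L$-invariant.

Suppose that $\xi v\neq0$. The $L$-module $\fk_1v\subset\rho_1$ is a quotient of $\fk_1\subset V_1$. So there is an $L$-linear map $\pi:\rho_1\to V_1$ with $\pi(\xi v)\neq0$. Near $q$ we have $\pi\theta=\pm\pi(\xi v)\otimes\eta$. Near $p_i$ the map $\pi$ extends. Hence $\pi\theta$ lies there in the image of
\[
H^1(E_i(V_1))\longrightarrow V_1\otimes H^1(\mathbb A^2\setminus p_i,\cO).
\]
This image is finitely generated and supported at $p_i$. So it is killed by $\fm_{p_i}^c$ for an integer $c$ that does not depend on $a$, $b$ or $\ell$.

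Choose $\ell$ so large that some $f\in H^0(\PP^2,\cO(\ell-3))$ vanishes to order $c$ at all $p_i$ and does not vanish at $q$. The class $f\cdot\pi\theta\in V_1\otimes H^1(U,\omega_{\PP^2})$ then has a nonzero residue at $q$ and residue zero at all $p_i$. This contradicts the residue theorem, that is, the exactness of
\[
H^1(U,\omega_{\PP^2})\longrightarrow\bigoplus_{p\notin U}H^2_p(\omega_{\PP^2})\longrightarrow H^2(\PP^2,\omega_{\PP^2}).
\]
Hence $\xi v=0$, and $v$ is $K$-invariant.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:proofB}

\subsection{Linear complexes}
Let $\mathcal L$ be the tensor category of finite dimensional graded vector spaces $M$ with three anticommuting operators $\xi_0,\xi_1,\xi_2$ of degree $1$ and square zero. Such an $M$ defines a complex on $\PP^2$ with terms $M_i\otimes\cO(i)$. By \cite{BGG}, this tensor functor $\mathcal L\to D^b(\PP^2)$ is full and essentially surjective. Choose $M_E\in\mathcal L$ with image $E$. By Proposition \ref{plane} there is a full tensor functor from the category of the objects $M_E^{a,b}$ to $\Rep(K,\lambda)$ which sends $M_E$ to $V$.

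\subsection{Three cohomology classes}
Let $G$ be as in the theorem. Choose two orthogonal isotropic roots $\beta_i=\pm(\varepsilon_i-\delta_i)$, $i=1,2$, and a cocharacter $\gamma$ of $G$ such that $\beta_i(\gamma)=1$ and $\gamma(-1)$ induces the parity automorphism. For $GL(m|n)$ take $\gamma=(1,\dots,1\,|\,0,\dots,0)$, and for $SOSp(m|2n)$ take $\gamma=(0,\dots,0\,|\,1,\dots,1)$. We work in the category $\Rep(G,\gamma)$ of modules whose parity is given by $\gamma(-1)$.

Choose root vectors $x_i\in\fg_{\beta_i}$ and $z_i\in\fg_{-\beta_i}$, and put $x=x_1+x_2$. Let $\mathcal B=\C[y_1,y_2]$ with $\deg y_i=2$. For a module $N$ let $N'$ be the common kernel of the $[x_i,z_i]$, graded by $\gamma$, and put
\[
\Psi(N)=(N'\otimes\mathcal B,\ x+y_1z_1+y_2z_2).
\]
This is an exact functor to complexes of free graded $\mathcal B$-modules. Its reduction modulo $y_1,y_2$ computes a direct summand of $DS_x(N)$. By the graded Nakayama lemma it sends projective modules to acyclic complexes. So it defines a triangulated functor on the stable category.

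The ring $H^\bullet(G,\one)=S^\bullet(\fg_{\bar1}^*)^{G_0}$ acts on $\Psi(\one)=\mathcal B$ by evaluation at $x+y_1z_1+y_2z_2$. This is seen by evaluating cochains at that element. Let $p_j(\zeta)$ be the trace of $\zeta^{4j}$ on the even part of the standard module. For suitable root vectors it evaluates to a nonzero multiple of $y_1^{2j}+y_2^{2j}$. Hence
\[
s_0=p_1^4,\qquad s_1=p_1^2p_2,\qquad s_2=p_2^2
\]
are classes of degree $16$ whose images in $\mathcal B$ are linearly independent.

\subsection{The functor $\Phi$}
Let $\Omega$ be the de Rham complex of the purely odd superscheme $G/G_0$. It is a commutative differential graded algebra and an injective resolution of $\one$, and $\Omega^G=S^\bullet(\fg_{\bar1}^*)^{G_0}$. For $M\in\mathcal L$ put
\[
\Phi(M)=\Bigl(\bigoplus_iM_i\otimes\Omega[15i],\ d+\sum_a\xi_a\otimes s_a\Bigr).
\]
Multiplication in $\Omega$ makes $\Phi$ a tensor functor to $D^b(\Rep(G,\gamma))$, and hence to the stable category. The object $\Phi(M)$ is filtered by the $\Phi(M_{\geq i})$, with graded pieces $M_i\otimes\one[15i]$.

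Under the graded functor $DS_x$ these pieces lie in the degrees $-15i$. So all connecting maps vanish, and $DS_x\Phi(M)=M$ canonically and compatibly with tensor products.

\begin{lem}\label{retract}
The values under $DS_x$ of the stable morphisms $\one\to\Phi(M)$ are exactly the vectors $v\in M_0$ with $\xi_av=0$ for all $a$.
\end{lem}

\begin{proof}
Such a vector is a morphism $\one\to M$ in $\mathcal L$, to which we can apply $\Phi$. Conversely, a morphism $\one\to\Phi(M)$ gives a class in $H^0\Psi\Phi(M)$. Since $\mathcal B$ vanishes in negative degrees, $H^0\Psi\Phi(M/M_{\geq0})=0$. So the class comes from $H^0\Psi\Phi(M_{\geq0})$. Its image in $H^0\Psi\Phi(M_0)=M_0$ is a vector $v$, and reduction modulo $y_1,y_2$ shows that $v$ is the value under $DS_x$. The connecting map to $H^1\Psi\Phi(M_1)=M_1\otimes\mathcal B^{16}$ kills $v$. This means $\sum_a\xi_av\otimes s_a=0$, so all $\xi_av$ vanish.
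\end{proof}

\subsection{Conclusion}
Let $X\in\Rep(G,\gamma)$ represent $\Phi(M_E)$. By Lemma \ref{retract}, $DS_x$ is a full tensor functor from the objects $X^{a,b}$ to the objects $M_E^{a,b}$. Composing, we obtain a full tensor functor from the full subcategory generated by $X$ to $\Rep(K,\lambda)$ which sends $X$ to $V$.

This functor is essentially surjective, because $V$ is faithful and idempotents lift. Its target is semisimple, so its kernel is the ideal of negligible morphisms. After adjoining the odd line on both sides we find $H_X\cong K$. \qed

\appendix

\section{Technical lemmas on Sylow subgroups}\label{s:app}

\subsection{Proof of Proposition \ref{proj}}
We use that a module over an exterior algebra $\Lambda\fa$ is free if $DS_x$ kills it for all $0\neq x\in\fa$ \cite{AAH}.

A module $M$ is a summand of $\Ind_O^HM$, so we may assume that $H=O$ is a Sylow subgroup. Let $Z$ be the central torus of Theorem \ref{sylow}(1). We may assume that $Z$ acts on $M$ by a single character. Since $M$ is a summand of $M\otimes M^\vee\otimes M$, we may replace $M$ by $M^\vee\otimes M$. Homological elements lift from $O/Z$, so we may assume $\fo=\fd\oplus\fs\oplus\fa$. Write $S=O_0$.

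It suffices to prove $H^1(O,N)=0$ for all $N=M^\vee\otimes M'$. These modules satisfy the same hypothesis as $M$. In particular $N$ is free over $\Lambda\fa$, so it is projective over the normal subgroup $O'$ with Lie superalgebra $\fs\oplus\fa$. Hence $H^\bullet(O,N)=H^\bullet(\fd,N^{O'})$, and we have to show that $N^{O'}$ is free over $\Lambda\fd$. For this we may assume $\fd=\C\partial$.

In the cochain complex of $O$, set the coordinate dual to $\partial$ equal to $1$. This identifies $DS_\partial(N^{O'})$ with the cohomology of the $\Z/2$-graded complex
\[
C=(\cO(\fa)\otimes N)^S ,
\]
whose differential at the point $u\in\fa$ is $\partial+u$. It is a finite module over $\cO(\fa)^S$. We show that its completion at each maximal ideal is exact.

Such an ideal is $I^S$, where $I$ is the ideal of a closed orbit $Su_0$. Put $x=\partial+u_0$. The stabilizer $S_x$ is reductive, and $x^2$ is central in its Lie algebra. So $x$ is homological. Let $W=\fa/[\fs,u_0]$ be the normal space of the orbit. The element $x^2$ acts trivially on $W$, because $[x^2,u]=[x,[x,u]]\in[\fs,u_0]$.

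The graded pieces of the filtration of $C$ by the $(I^j\otimes N)^S$ are the complexes $(S^jW^*\otimes N)^{S_x}$ with differential $1\otimes x$. They are summands of $S^jW^*\otimes N^{x^2}$, hence exact. Finite generation of invariants for the Rees algebra of $I$ shows that this filtration defines the $I^S$-adic topology. So the completion is exact. \qed

\subsection{Graded supergroups}

\begin{lem}\label{graded}
Let $O$ be connected and quasireductive, with $\fo_{\bar1}\neq0$. Suppose that $\fo$ has a $\Z$-grading $\fo=\fo_{-1}\oplus\fo_0\oplus\fo_1$ with $\fo_0=\fo_{\bar0}$. Then every torsor $A$ in $\St(O)$ splits.
\end{lem}

\begin{proof}
We use induction on the dimension. If $\fo_{\bar1}$ is abelian, Lemma \ref{red}(3) reduces us to $O=\mathbb G_a^{0|r}$. The case $r=1$ is clear, and for $r>1$ we choose a grading with $\fo_{\pm1}\neq0$. So we may always assume $\fo_{\pm1}\neq0$. By induction, $A$ splits over the subgroups $P_\pm$ with Lie superalgebras $\fo_0\oplus\fo_{\pm1}$.

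\smallskip
\emph{Step 1: $A$ is graded.} Let $\delta$ be the degree derivation of $\fo$. Twisting the action by $1+\varepsilon\delta$, with $\varepsilon^2=0$, gives a natural class $M\to M[1]$ that satisfies the Leibniz rule on tensor products. On $A$ this class is a derivation, so it vanishes because $A$ is separable and commutative. Hence there is an even $O_0$-linear operator $D$ on $A$ with $[D,y]=\delta(y)$ for all $y\in\fo$.

If $m$ is the multiplication, then $Dm-m(D\otimes1+1\otimes D)$ is an $O$-morphism and a Hochschild $2$-cocycle in $\St(O)$. By separability it becomes stably zero after we add an $O$-endomorphism to $D$. Then $D$ induces a derivation of $\hH^0(P_\pm,A)=\C^\Delta$, which must be zero.

Grade $A$ by the generalized eigenvalues of $D$ and keep only the summand with integral degrees. Over $P_+$ and over $P_-$ this is the sum of a graded projective module and $|\Delta|$ copies of $\one$ in degree $0$. From now on all modules and morphisms are graded. For $j\geq0$, the cochain complex shows that
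\begin{equation}\label{weights}
\Ext^j_{P_\pm}(W,\one)\neq0\quad\Longrightarrow\quad W_{\mp j}\neq0 .
\end{equation}
By Lemma \ref{red}(1) it suffices to show that $\hH^0(O,A)\to\hH^0(P_+,A)$ is surjective.

\smallskip
\emph{Step 2: dimension shifting.} Consider the Koszul resolution
\[
0\to\one\to\nabla^0\to\nabla^1\to\cdots,\qquad\nabla^p=\mathrm{Coind}_{P_-}^O(S^p\fo_1^*).
\]
Each $\nabla^p$ is projective over $P_+$ and lies in degrees $\leq-p$. It is also induced from a $P_-$-module that lies in the single degree $-p-\dim\fo_1<0$. By \eqref{weights}, the stable groups $\widehat{\Ext}{}^j_O(\nabla^p,A)$ vanish for $j\geq0$.

Let $C_p$ be the kernel of $\nabla^p\to\nabla^{p+1}$. For $p\geq1$ we obtain compatible isomorphisms
\[
\hH^0(O,A)\cong\Ext^p_O(C_p,A),\qquad\hH^0(P_+,A)\cong\Ext^p_{P_+}(C_p,A).
\]

\emph{Step 3: restriction.} Resolve $C_p$ by the modules $U(\fo)\otimes_{U(\mathfrak p_+)}(S^q\fo_{-1}\otimes C_p)$. This gives a spectral sequence
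\[
E_1^{q,j}=\Ext^j_{P_+}(S^q\fo_{-1}\otimes C_p,A)\ \Longrightarrow\ \Ext^{q+j}_O(C_p,A),
\]
whose edge map is restriction. The restriction is surjective in degree $p$ if $E_1^{q,\,p+1-q}=0$ for $1\leq q\leq p+1$.

The module $S^q\fo_{-1}\otimes C_p$ lies in degrees $\leq-p-q$, and $-p-q<-(p+1-q)$. So for $q\leq p$ the group vanishes by \eqref{weights}. For $q=p+1$ it vanishes as soon as $-2p-1$ is smaller than all degrees of $A$. Taking $p$ large finishes the proof.
\end{proof}

\end{document}
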